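\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\bR}{\mathbf R}
\title{A short proof of the Dirichlet eigenvalue asymptotics\\ on conformally compact Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Jin's theorem on the first Dirichlet eigenvalue of large geodesic balls in a conformally compact Einstein manifold of dimension $n+1$. When the spectral bottom is $\frac{n^2}{4}$, the upper and lower bounds both come from the phase of one function, the continued resolvent applied to a nonnegative source. A pole at the threshold advances this phase by $\frac\pi2$, which changes the second coefficient from $\pi^2$ to $\frac{\pi^2}{4}$. The proof applies to every smooth asymptotically hyperbolic metric.

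We also give a short variational proof of Jin's expansion for boundary layers of fixed width.
\end{abstract}

\section{Introduction}
Let $X$ be the interior of a compact smooth manifold $\overline X^{n+1}$ with boundary $M\ne\varnothing$. A metric $g^+$ on $X$ is \emph{conformally compact} if $x^2g^+$ extends to a metric on $\overline X$, where $x$ is a defining function of $M$. The extension is assumed smooth unless we say otherwise. Its restriction $h$ to $TM$ represents the conformal infinity $[h]$. The metric $g^+$ is \emph{asymptotically hyperbolic} (AH) if $|dx|_{x^2g^+}=1$ on $M$, and \emph{conformally compact Einstein} (CCE) if $\Ric(g^+)=-ng^+$. Every CCE metric is AH.

For an open set $\Omega\subset X$, write
\[
 \lambda_1(\Omega)=\inf_{0\ne u\in C_c^\infty(\Omega)}
 \frac{\int_\Omega|\nabla u|^2\,dv_{g^+}}{\int_\Omega u^2\,dv_{g^+}}.
\]
By Mazzeo and Mazzeo--Melrose~\cite{Mazzeo,MM}, the spectrum of $-\Delta=-\operatorname{div}\nabla$ on an AH manifold consists of $[\frac{n^2}{4},\infty)$ and finitely many eigenvalues in $(0,\frac{n^2}{4})$. Lee~\cite{Lee} showed that there are no such eigenvalues if $g^+$ is CCE and the Yamabe constant $Y(M,[h])$ is nonnegative. Under the same hypotheses, Jin~\cite{Jin23} proved that geodesic balls satisfy $\lambda_1(B(o,R))=\frac{n^2}{4}+\frac{\pi^2}{R^2}+O(R^{-3})$. For hyperbolic space this is due to Savo~\cite{Savo}, and Krist\'aly~\cite{Kristaly} found further terms.

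Without the Yamabe hypothesis, the answer involves the resolvent
\[
 \bR(s)=\bigl(-\Delta-s(n-s)\bigr)^{-1},\qquad
 \bR\left(\frac n2+z\right)=(P+z^2)^{-1},\qquad P=-\Delta-\frac{n^2}{4}.
\]
As a family of operators on $C_c^\infty(X)$, it continues meromorphically from $\operatorname{Re}s>\frac n2$ to a neighborhood of $s=\frac n2$~\cite{MM}. Let $m$ be the order of its pole at $\frac n2$, with $m=0$ if it is analytic there. Guillarmou--Qing~\cite{GQ} showed that $m\le1$, and that $m=0$ under Lee's hypotheses. The following theorem was proved by Jin~\cite[Theorem 1.1]{Jin} for CCE manifolds with $n\ge3$.

\begin{theorem}\label{thm:balls}
Let $(X^{n+1},g^+)$ be a connected smooth AH manifold, for example a smoothly conformally compact Einstein manifold, and let $o\in X$.
\begin{enumerate}
\item[\textup{(i)}] Suppose that $\lambda_1(X)=\frac{n^2}{4}-\kappa^2$ with $\kappa>0$. There are $c,C>0$ such that, for large $R$,
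\[
 ce^{-2\kappa R}\le\lambda_1(B(o,R))-\lambda_1(X)\le Ce^{-2\kappa R}.
\]
\item[\textup{(ii)}] Suppose that $\lambda_1(X)=\frac{n^2}{4}$. Then $m\in\{0,1\}$. Put $\omega=\pi-\frac{m\pi}{2}$. There is $C>0$ such that, for large $R$,
\begin{equation}\label{eq:two-sided}
 \frac{\omega^2}{(R+2C)^2}\le\lambda_1(B(o,R))-\frac{n^2}{4}\le\frac{\omega^2}{(R-C)^2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:dichotomy}
\begin{aligned}
 \bR\text{ is analytic at }\tfrac n2
 &\iff\lambda_1(B(o,R))=\frac{n^2}{4}+\frac{\pi^2}{R^2}+O(R^{-3}),\\
 \bR\text{ has a pole at }\tfrac n2
 &\iff\lambda_1(B(o,R))=\frac{n^2}{4}+\frac{\pi^2}{4R^2}+O(R^{-3}).
\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

The proof of (ii) in \cite{Jin} passes to a weighted quadratic form. It uses Poincar\'e and trace inequalities on a compact core, a change of variable along each normal ray, and a separate Wirtinger inequality and test function for each value of $m$. A second route to the lower bounds, through Barta's inequality, is outlined in \cite[Remark 2.3]{Jin}. For $m=0$ it uses $-\operatorname{Im}\bR(\frac n2+ik)f$ with $f\ge0$, and requires a proof that this function is positive throughout the domain. For $m=1$ it uses a different function and a sharp gradient estimate. The details are omitted there.

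We start from the first function of that remark and rotate its phase. If $\bR(\frac n2+ik)f=\rho e^{-i\theta}$, then
\[
 (P-k^2)\bigl(\rho\sin(\theta+\alpha)\bigr)=f\sin\alpha\qquad\text{for every }\alpha\in\mathbb R.
\]
A small rotation $\alpha>0$ makes the function positive on the ball and keeps it a supersolution, so no positivity analysis on the core is needed. For $\alpha=0$ it is an exact solution, and a nodal set gives the upper bound. The order $m$ enters only as the constant $\frac{m\pi}{2}$ in $\theta$, so one argument gives all four bounds. The angle $\theta$ is an analogue of the Pr\"ufer angle, and its shift by $\frac\pi2$ is familiar from Levinson's theorem with a half-bound state~\cite{Newton}.

The other ingredient is an elementary barrier, Lemma~\ref{lem:barrier}. It replaces unique continuation at infinity, the boundary positivity lemma \cite[Lemma 2.1]{Jin}, and the resonance criterion \cite[Lemma 3.2]{GQ}. Two short steps are kept from \cite{Jin}: the pair of variational inequalities in (i), and the choice of the source $f$ in (ii). We reprove both. From scattering theory we use only the Mazzeo--Melrose theorem, which is also what defines $m$.

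The last section treats boundary layers. A defining function $x$ is \emph{geodesic} if $|dx|_{x^2g^+}=1$ near $M$. The next statement is \cite[Theorem 1.4]{Jin}.

\begin{theorem}\label{thm:layers}
Let $(X^{n+1},g^+)$ be CCE with $n\ge3$, and let $x$ be a geodesic defining function such that $x^2g^+$ is $C^3$ on $\overline X$. Let $\mu_1$ be the first eigenvalue of $L_h=-\Delta_h+\frac{n-2}{4(n-1)}R_h$, where $R_h$ is the scalar curvature of $h=(x^2g^+)|_{TM}$. For fixed $\ell>0$ and $R\to\infty$, the layers $A_{R,\ell}=\{R<-\ln x<R+\ell\}$ satisfy
\[
 \lambda_1(A_{R,\ell})=\frac{n^2}{4}+\frac{\pi^2}{\ell^2}+C_\ell e^{-2R}+O(e^{-3R}),
 \qquad C_\ell=\frac{\pi^2(1-e^{-2\ell})}{2\ell(\pi^2+\ell^2)}\,\mu_1.
\]
Moreover, $C_\ell\ge0$ if and only if $Y(M,[h])\ge0$.
\end{theorem}

We do not discuss the examples or the $p$-Laplacian results of \cite{Jin}.

\section{Large-ball eigenvalues}\label{sec:balls}
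Fix a smooth geodesic defining function $x$; see \cite[Lemma 5.2]{GL}. Put $t=-\ln x$ and $d_o=d_{g^+}(o,\cdot)$. In a collar of $M$ we have $g^+=dt^2+e^{2t}h_x$, with $h_x$ smooth up to $x=0$. Hence, in the collar,
\begin{equation}\label{eq:collar}
 |\nabla t|=1,\qquad \Delta t=n+O(e^{-t}),\qquad
 dv_{g^+}=e^{nt}\bigl(1+O(e^{-t})\bigr)\,dt\,dv_h.
\end{equation}
For large $t_0$, the distance to the compact set $\{t\le t_0\}$ is $(t-t_0)_+$. The triangle inequality gives
\begin{equation}\label{eq:distance}
 \sup_X|t-d_o|<\infty.
\end{equation}

We use the theorem of Mazzeo--Melrose~\cite[Theorem 7.1]{MM} in the following form; see \cite[Proposition 3.1]{GZ} and \cite[Section 3.3]{Gui}.
\begin{itemize}
\item[(a)] For $f\in C_c^\infty(X)$, the map $s\mapsto x^{-s}\bR(s)f$ is meromorphic near $s=\frac n2$ with values in $C^\infty(\overline X)$, and $(-\Delta-s(n-s))\bR(s)f=f$.
\item[(b)] An $L^2$ eigenfunction with eigenvalue $s(n-s)$, $s>\frac n2$, belongs to $x^sC^\infty(\overline X)$.
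\end{itemize}

If $\psi$ is smooth and $\chi$ is Lipschitz with compact support, integration by parts gives
\begin{equation}\label{eq:ground}
 \int_X\bigl(|\nabla(\chi\psi)|^2-\lambda\chi^2\psi^2\bigr)\,dv_{g^+}
 =\int_X\bigl(\psi^2|\nabla\chi|^2+\chi^2\psi(-\Delta-\lambda)\psi\bigr)\,dv_{g^+}.
\end{equation}
This contains Barta's inequality~\cite{Barta}: if $\psi>0$ and $(-\Delta-\lambda)\psi\ge0$ on $\Omega$, then $\lambda_1(\Omega)\ge\lambda$.

\subsection{A lower bound at infinity}
The following is a version of Hopf's boundary lemma. A barrier with a logarithmic factor is used for a related purpose in \cite[Lemma 3.3]{GQ}.

\begin{lemma}\label{lem:barrier}
Let $r\ge0$. If $\phi\in C^\infty(X)$ is positive and $(P+r^2)\phi\ge0$, then $\phi\ge cx^{\frac n2+r}$ on $X$ for some $c>0$.
\end{lemma}

\begin{proof}
For $0\le\varepsilon\le1$, put $w_\varepsilon=x^{\frac n2+r}G(t)$ with $G(t)=1+e^{-t/2}-\varepsilon t$. By \eqref{eq:collar} and $G'<0$,
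\[
 x^{-\frac n2-r}(P+r^2)w_\varepsilon=-G''+2rG'+O(te^{-t})\le-\tfrac14e^{-t/2}+O(te^{-t}),
\]
uniformly in $\varepsilon$. Choose $t_0>0$, independent of $\varepsilon$, so that $(P+r^2)w_\varepsilon<0$ on $\{t\ge t_0\}$. Choose $c>0$ so that $cw_0\le\phi$ on the compact set $\{t\le t_0\}$.

Let $\varepsilon>0$, and suppose that $cw_\varepsilon>\phi$ somewhere on $\{t\ge t_0\}$. Since $w_\varepsilon<0$ for large $t$, the ratio $w_\varepsilon/\phi$ attains its maximum $a>\frac1c$ on this set, at a point where $t>t_0$. There $a\phi-w_\varepsilon$ has a local minimum equal to zero, so $(P+r^2)(a\phi-w_\varepsilon)\le0$. This contradicts $(P+r^2)\phi\ge0>(P+r^2)w_\varepsilon$. Letting $\varepsilon\downarrow0$, we obtain $\phi\ge cw_0\ge cx^{\frac n2+r}$ on $X$.
\end{proof}

\subsection{An eigenvalue below the threshold}
\begin{proof}[Proof of Theorem~\ref{thm:balls}\textup{(i)}]
Here $\lambda_1(X)$ is an isolated eigenvalue. As $X$ is connected, it is simple and has a positive eigenfunction $\phi$ with $\|\phi\|_{L^2}=1$. By (b) and Lemma~\ref{lem:barrier}, $\phi/x^{\frac n2+\kappa}$ lies between two positive constants. By \eqref{eq:collar} and \eqref{eq:distance}, so does $e^{2\kappa R}T(R)$ for large $R$, where
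\[
 T(R)=\int_{X\setminus B(o,R)}\phi^2\,dv_{g^+}.
\]
Let $\eta>0$ be the distance from $\lambda_1(X)$ to the rest of the spectrum. It suffices to show that
\[
 \eta\,T(R)\le\lambda_1(B(o,R))-\lambda_1(X)\le\frac{T(R-1)}{1-T(R-1)}.
\]
For the upper bound, apply \eqref{eq:ground} with $\psi=\phi$, $\lambda=\lambda_1(X)$ and $\chi=\min\{1,(R-d_o)_+\}$. For the lower bound, let $v\in C_c^\infty(B(o,R))$ have $\|v\|_{L^2}=1$. The spectral theorem and Cauchy--Schwarz give
\[
 \int_X|\nabla v|^2\,dv_{g^+}-\lambda_1(X)\ge\eta\bigl(1-\langle v,\phi\rangle^2\bigr)\ge\eta\,T(R).\qedhere
\]
\end{proof}

\subsection{The resolvent at the threshold}
In the rest of this section $\lambda_1(X)=\frac{n^2}{4}$, so that $P\ge0$.

\begin{lemma}\label{lem:source}
We have $m\le1$. There is a nonnegative $f\in C_c^\infty(X)$ such that
\begin{equation}\label{eq:F}
 \bR\left(\frac n2+z\right)f=z^{-m}x^{\frac n2+z}F_z,
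\end{equation}
where $z\mapsto F_z\in C^\infty(\overline X)$ is holomorphic near $0$ and $F_0>0$ on $\overline X$.
\end{lemma}

\begin{proof}
The operator $A=\lim_{z\to0}z^m\bR(\frac n2+z)$ is nonzero: for $m\ge1$ by the definition of $m$, and for $m=0$ because $PAf=f$. Nonnegative functions span $C_c^\infty(X)$, so we can choose $f\ge0$ with $\phi:=Af\not\equiv0$. Define $F_z$ by \eqref{eq:F}. It is meromorphic by (a). Its polar part at $0$ vanishes on $X$, hence on $\overline X$, so it is holomorphic there.

For $z>0$, the operator $(P+z^2)^{-1}=\int_0^\infty e^{-\tau z^2}e^{-\tau P}\,d\tau$ preserves nonnegativity, because the heat kernel is positive. Thus $\phi\ge0$. Also $P\phi=f$ if $m=0$, and $P\phi=0$ otherwise. In both cases $P\phi\ge0$, so $\phi$ is superharmonic, and $\phi>0$ by the strong minimum principle. Lemma~\ref{lem:barrier} gives $F_0=x^{-\frac n2}\phi\ge c>0$.

If $m\ge2$, then $\|z^m(P+z^2)^{-1}f\|_{L^2}\le\|f\|_{L^2}$ for $0<z\le1$, and Fatou's lemma gives $\phi\in L^2(X)$. This is impossible, since $\phi\ge cx^{\frac n2}$ and $x^{\frac n2}\notin L^2(X)$ by \eqref{eq:collar}.
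\end{proof}

\subsection{Comparison by the phase}
\begin{proof}[Proof of Theorem~\ref{thm:balls}\textup{(ii)}]
Let $k>0$ be small and $u=\bR(\frac n2+ik)f$. By Lemma~\ref{lem:source}, $F_{ik}/F_0=1+O(k)$ uniformly on $\overline X$. Since $x^{ik}=e^{-ikt}$, formula \eqref{eq:F} reads
\[
 u=\rho e^{-i\theta},\qquad \rho=|u|>0,\qquad
 \theta=\frac{m\pi}{2}+kt-\Arg\frac{F_{ik}}{F_0},
\]
where $\Arg$ is the principal argument. The function $\theta$ is continuous. By \eqref{eq:distance}, there is $C>0$, independent of $k$, such that
\begin{equation}\label{eq:phase}
 \left|\theta-\frac{m\pi}{2}-kd_o\right|<Ck\qquad\text{on }X.
\end{equation}
We have $(P-k^2)u=f$, and $f$ is real. Therefore
\begin{equation}\label{eq:rotation}
 \psi_\alpha:=-\operatorname{Im}(e^{-i\alpha}u)=\rho\sin(\theta+\alpha)
 \qquad\text{satisfies}\qquad (P-k^2)\psi_\alpha=f\sin\alpha.
\end{equation}
Let $R$ be large, and recall that $\frac{m\pi}{2}+\omega=\pi$.

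\emph{The lower bound.} Take $k=\frac{\omega}{R+2C}$ and $\alpha=Ck\in(0,\pi)$. On $B(o,R)$, \eqref{eq:phase} gives
\[
 0<\theta+\alpha<\frac{m\pi}{2}+k(R+2C)=\pi.
\]
Thus $\psi_\alpha>0$ and $(P-k^2)\psi_\alpha\ge0$ on the ball. Barta's inequality gives $\lambda_1(B(o,R))\ge\frac{n^2}{4}+k^2$.

\emph{The upper bound.} Take $k=\frac{\omega}{R-C}$ and $\alpha=0$, and put $\Omega=\{0<\theta<\pi\}$. This open set is nonempty, because $\theta(o)<\pi$, $\theta$ is unbounded above, and $X$ is connected. On $\Omega$, \eqref{eq:phase} gives $kd_o<\omega+Ck=kR$, so $\Omega\subset B(o,R)$. The function $\psi_0$ is positive in $\Omega$ and vanishes on $\partial\Omega$. For small $\delta>0$, the function $v_\delta=(\psi_0-\delta)_+\mathbf 1_\Omega$ is therefore nonzero, Lipschitz, and compactly supported in $\Omega$. Testing \eqref{eq:rotation} with it gives
\[
 \int_X|\nabla v_\delta|^2\,dv_{g^+}=\left(\frac{n^2}{4}+k^2\right)\int_X\psi_0v_\delta\,dv_{g^+}.
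\]
As $\delta\downarrow0$, the Rayleigh quotient of $v_\delta$ tends to $\frac{n^2}{4}+k^2$. Hence $\lambda_1(B(o,R))\le\frac{n^2}{4}+k^2$.

This proves \eqref{eq:two-sided}, and with it the forward implications in \eqref{eq:dichotomy}. The converses follow because $m\in\{0,1\}$ and the two expansions exclude each other.
\end{proof}

\section{Proof of the boundary-layer theorem}\label{sec:layers}
We conjugate by the square root of the volume density, as in \cite[Section 4]{Jin}. We then estimate the quadratic form on each slice, which avoids the pointwise estimates for eigenfunctions used there.

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
Put $t=-\ln x$ and write $g^+=dt^2+e^{2t}h_x$ in collar coordinates $(t,y)$. Up to $x=0$, the family $h_x$ is jointly $C^2$ and has three continuous derivatives in $x$. At $x=0$, the Einstein equation gives $\partial_xh_x=0$ and $\tr_h\partial_x^2h_x=-\frac{R_h}{n-1}$; see \cite[Section 2]{Graham}. Define $a$ by $dv_{g^+}=e^{2a}\,dt\,dv_h$. Taylor's theorem gives
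\[
 a=\frac{nt}{2}-\frac{R_h}{8(n-1)}x^2+O(x^3),\qquad d_ya=O(x),
\]
and the first expansion may be differentiated twice in $t$. Hence
\begin{equation}\label{eq:potential}
 a_{tt}+a_t^2=\frac{n^2}{4}+\frac{n-2}{4(n-1)}R_hx^2+O(x^3).
\end{equation}

Write $u\in H_0^1(A_{R,\ell})$ as $u=e^{-a}w$. Then $\int u^2\,dv_{g^+}=\iint w^2\,dt\,dv_h$, and one integration by parts in $t$ gives
\[
 \int|\nabla u|^2\,dv_{g^+}
 =\iint\Bigl(w_t^2+(a_{tt}+a_t^2)w^2+x^2|d_yw-w\,d_ya|_{h_x}^2\Bigr)\,dt\,dv_h.
\]
Let $Q$ be the quadratic form of $L_h$, and let $\|\cdot\|$ be the norm of $L^2(M,dv_h)$. By \eqref{eq:potential},
\[
 \int\left(|\nabla u|^2-\frac{n^2}{4}u^2\right)dv_{g^+}
 =\int_R^{R+\ell}\bigl(\|w_t\|^2+x^2E_t[w]\bigr)\,dt,
\]
where, on each slice, $|E_t[w]-Q[w]|\le Cx\|w\|_{H^1(M)}^2\le Cx\bigl(Q[w]+C'\|w\|^2\bigr)$. Put $\varepsilon=e^{-R}$, so that $x=\varepsilon e^{-\sigma}\le\varepsilon$ with $\sigma=t-R\in(0,\ell)$. For large $R$ and a larger constant $C$, it follows that
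\[
 E_t[w]\ge(\mu_1-C\varepsilon)\|w\|^2\quad\text{for every }w,
\]
and that $E_t[w]\le(\mu_1+C\varepsilon)\|w\|^2$ if $w(t,\cdot)$ is a first eigenfunction of $L_h$.

Let $\nu(b)$ be the first Dirichlet eigenvalue of $-\partial_\sigma^2+be^{-2\sigma}$ on $(0,\ell)$. Apply its variational inequality along each ray for the lower bound, and take $w$ to be a product of first eigenfunctions for the upper bound. This gives
\[
 \nu\bigl(\varepsilon^2\mu_1-C\varepsilon^3\bigr)\le\lambda_1(A_{R,\ell})-\frac{n^2}{4}\le\nu\bigl(\varepsilon^2\mu_1+C\varepsilon^3\bigr).
\]
First-order perturbation of a simple eigenvalue~\cite[Chapter VII]{Kato} gives
\[
 \nu(b)-\frac{\pi^2}{\ell^2}
 =\frac{2b}{\ell}\int_0^\ell e^{-2\sigma}\sin^2\frac{\pi\sigma}{\ell}\,d\sigma+O(b^2)
 =\frac{\pi^2(1-e^{-2\ell})}{2\ell(\pi^2+\ell^2)}\,b+O(b^2),
\]
and the expansion follows. Finally, $\mu_1$ and $Y(M,[h])$ are both infima of $Q[w]$ divided by a positive quantity. Each is therefore nonnegative exactly when $Q\ge0$ on $H^1(M)$.
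\end{proof}

\medskip
\noindent\textbf{Declaration of AI use.} This paper was written by an AI system.

\end{document}
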